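\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\dom}{dom}
\newcommand{\GC}{\textnormal{\textsc{GreedyCount}}}

\title{A short proof of the $n^{k/4+2}$ bound\\ for counting subgraphs in sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bressan proved that the homomorphisms, copies and induced copies of a $k$-node pattern in an $n$-node graph of degeneracy $d$ can be counted in time $f(k)\,d^{k-t}n^{t}\log n$, where $t=\lfloor k/4\rfloor+2$. We give a short, self-contained proof, with the same $f$ and without the logarithm. After orienting the pattern, the algorithm follows one rule: take a node that reaches as many nodes as possible, try all images of those nodes, and recur on the components that remain. The exponent comes from a one-paragraph lemma showing that each level of the recursion, except the last two, can be charged to four nodes of the pattern.
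\end{abstract}

\section{Introduction}
This paper concerns the following problem.
\begin{quote}
\textbf{Input:} a host graph $G$ on $n$ nodes and a pattern graph $H$ on $k$ nodes\\
\textbf{Output:} the numbers $\hom(H,G)$, $\sub(H,G)$ and $\ind(H,G)$ of homomorphisms, copies and induced copies of $H$ in $G$
\end{quote}
For general hosts, the algorithm of Ne\v{s}et\v{r}il and Poljak~\cite{NP} takes time $n^{\omega k/3+O(1)}$, where $\omega$ is the exponent of matrix multiplication. Bressan~\cite{Bressan} showed that for hosts of small degeneracy the exponent of $n$ drops to $\lfloor k/4\rfloor+2$, whatever the pattern. His proof introduces dag tree decompositions, runs a dynamic program on them, and constructs a narrow decomposition in four steps. That construction relies on a treewidth bound for sparse graphs~\cite{Kneis} and on an exact algorithm for treewidth. We show that a plain greedy recursion achieves the same bound.

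\subsection{Results}
\subsubsection{Bounds}
We prove the main bound of~\cite{Bressan}, which is Theorem~1 there, in the following form.

\begin{theorem}\label{thm:main}
Let $H$ be any $k$-node pattern, connected or not, let $G$ be an $n$-node graph of degeneracy $d\ge1$, and let $t=\lfloor k/4\rfloor+2$. A deterministic algorithm computes $\hom(H,G)$ and $\sub(H,G)$ in time $2^{O(k\log k)}\cdot O(d^{k-t}n^t)$, and $\ind(H,G)$ in time $2^{O(k^2)}\cdot O(d^{k-t}n^t)$.
\end{theorem}

The original statement has a further factor $\log n$, due to the dictionaries of the dynamic program. If $G$ has average degree $r$ then $d\le\sqrt{rn}$, so Theorem~2 of~\cite{Bressan} follows as well. We do not revisit the pattern-specific bounds or the lower bounds of that paper.

\subsubsection{Techniques}
As usual, the problem reduces to counting homomorphisms from a dag into an orientation of $G$ with outdegree at most $d$. A node of the dag and all the nodes it reaches can be mapped together, with $n$ choices for the first node and $d$ for each of the others. We always do this for a largest such set, and then treat the remaining components separately. The exponent of $n$ is the depth of the recursion. To bound it, we count the nodes that lie in a reachability set of size at least three. This number falls by at least four at every level but the last two (Lemma~\ref{lem:four}).

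\subsection{Preliminaries and notation}\label{sub:prelim}
Graphs are simple, and we write $G=(V,E)$. We assume $k\ge2$, since for $k=1$ all three counts equal $n$. We write $\inj(H,G)$ for the number of injective homomorphisms and $\aut(H)$ for the number of automorphisms of $H$.

Repeatedly removing a node of minimum degree gives, in linear time, an acyclic orientation of $G$ with outdegree at most $d$~\cite{MB}. We fix this orientation and store it both as lists of out-neighbors and as an adjacency matrix. This takes time $O(n^2)$, which is within the bounds of Theorem~\ref{thm:main}. We work on a word RAM. All our integers have $O(k^2+k\log n)$ bits, so an arithmetic operation costs $\poly(k)$. Since $1\le d\le n$, the quantity $d^{q-h}n^h=d^q(n/d)^h$ is nondecreasing in both $q$ and $h$.

Let $Q$ be a dag with node set $V_Q$. A map $\phi$ into $V$ \emph{preserves} an arc $(a,b)$ if $(\phi(a),\phi(b))$ is an arc of $G$, and $\hom(Q,G)$ counts the maps $V_Q\to V$ that preserve all arcs of $Q$. A \emph{source} is a node without incoming arcs. The \emph{reach set} $R_Q(u)$ consists of all nodes reachable from $u$ in $Q$, including $u$. Note that no arc of $Q$ leaves a reach set. Connectivity and components refer to the underlying undirected graph.

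\subsection{Related work}
Listing patterns along a low-outdegree orientation goes back to Chiba and Nishizeki~\cite{CN}. From Bressan~\cite{Bressan} we take the reduction to dags and the listing of a reach set along a spanning tree. Two observations behind our lemma also have counterparts in his construction: a source that reaches many nodes pays for itself, and a source attached to the rest through a single node is cheap. He uses them in separate phases, after which a core remains to be decomposed. Here there are no phases and no core.

The closest work is by Komarath, Kumar and Pareek~\cite{KKP}. They define DAG treedepth by deleting a source with everything it reaches and splitting the rest into components, and they give the corresponding recursive counting algorithm. For constant $d$ and $k$ they obtain time $O(n^{k/4+O(1)})$ in constant space, and time $O(n^{k/5+O(1)})$ in polynomial space. Our Algorithm~\ref{alg} is their recursion with a fixed greedy choice in place of a given elimination tree. We claim no priority for the recursion, or for the fact that depth about $k/4$ is attainable. Our contribution is the proof through the greedy rule and Lemma~\ref{lem:four}, with the explicit dependence on $d$ and $k$ that Theorem~\ref{thm:main} requires. This comparison rests on the statements and the algorithm of~\cite{KKP}; we have not compared our lemma with the details of their depth analysis.

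Measuring the progress of a branching algorithm by a tailored count of nodes is a standard device~\cite{FK}. The passage from homomorphisms to copies and induced copies is classical~\cite{Lovasz,CDM}, and we include its proof for completeness.

\subsection{Manuscript organisation}
Section~\ref{sec:idea} explains the idea on an example. Section~\ref{sec:count} gives the algorithm and bounds its running time by the depth of the recursion. Section~\ref{sec:depth} bounds the depth and proves Theorem~\ref{thm:main}.

\section{Exploiting large reach sets}\label{sec:idea}
Each level of the recursion deletes one reach set and costs one factor of $n$. While reach sets of size at least four exist, we pay one such factor per four nodes, as desired. The difficulty lies with smaller sets.

Consider a long cycle with sources $a_1,\dots,a_m$, sinks $b_1,\dots,b_m$, and arcs from $a_i$ to $b_i$ and $b_{i+1}$ (indices modulo $m$). The largest reach sets have three nodes, which suggests an exponent of $k/3$. However, deleting $\{a_1,b_1,b_2\}$ also shrinks the reach set of $a_2$ to $\{a_2,b_3\}$. The greedy rule now ignores $a_2$ as long as its component has a larger reach set. Once $b_3$ is deleted, $a_2$ is isolated, and its images are counted by a single loop in which nothing is nested. In effect, the first step has disposed of four nodes. Lemma~\ref{lem:four} shows that such a fourth node exists in general.

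\section{The greedy recursion}\label{sec:count}
\subsection{Counting homomorphisms of a dag}
Fix a connected dag $P$ with numbered nodes. Algorithm~\ref{alg} receives a connected induced subgraph $Q$ of $P$ and a partial map $\phi$ from $V_P\setminus V_Q$ to $V$. The domain of $\phi$ contains every node outside $Q$ that is adjacent to $Q$; the recursive calls maintain this condition. An empty product equals $1$.

\begin{algorithm}[h]
\caption{$\GC(Q,\phi)$}\label{alg}
\begin{algorithmic}[1]
\State let $R=R_Q(u)$ be a largest reach set of $Q$ \Comment{break ties by the smallest $u$}
\State let $Q_1,\dots,Q_\ell$ be the components of $Q-R$ \Comment{possibly $\ell=0$}
\State let $\Psi$ be the set of maps $\psi:R\to V$ such that $\phi\cup\psi$ preserves every arc of $P$ with one end in $R$ and the other in $R\cup\dom\phi$ \label{ln:psi}
\State \Return $\sum_{\psi\in\Psi}\prod_{i=1}^{\ell}\GC(Q_i,\phi\cup\psi)$ \label{ln:ret}
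\end{algorithmic}
\end{algorithm}

The subgraphs $Q_1,\dots,Q_\ell$ depend only on $Q$, so the following notion is well defined.

\begin{definition}
The \emph{greedy depth} of $Q$ is $h(Q)=1+\max_i h(Q_i)$, where the maximum is $0$ if $\ell=0$.
\end{definition}

\begin{theorem}\label{thm:time}
If $P$ is a connected dag on $k$ nodes, then $\GC(P,\emptyset)$ returns $\hom(P,G)$ in time $\poly(k)\cdot d^{k}(n/d)^{h(P)}$.
\end{theorem}

\begin{proof}
For correctness, we claim that $\GC(Q,\phi)$ counts the extensions of $\phi$ to $V_Q$ that preserve all arcs of $P$ with an end in $Q$. Each such arc is either tested in line~\ref{ln:psi} or has an end in exactly one $Q_i$. Hence, once $\psi\in\Psi$ is fixed, the maps on $Q_1,\dots,Q_\ell$ can be chosen independently, and the claim follows from line~\ref{ln:ret} by induction.

To list $\Psi$, fix a spanning tree of $Q[R]$ directed away from $u$. A map $\psi\in\Psi$ is determined by $\psi(u)$ and, for every other $v\in R$, by the position of $\psi(v)$ among the at most $d$ out-neighbors of the image of the parent of $v$. We run through these $nd^{|R|-1}$ \emph{candidates}, discarding those that use a nonexistent position or fail the test of line~\ref{ln:psi}. The whole algorithm then spends time $\poly(k)$ per candidate.

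Let $N(Q)$ be the maximum, over $\phi$, of the number of candidates examined by $\GC(Q,\phi)$, recursive calls included. Put $q=|V_Q|$. We show by induction that $N(Q)\le q\,d^q(n/d)^{h(Q)}$. The $Q_i$ have $q-|R|$ nodes in total, and each has greedy depth at most $h(Q)-1$. Therefore
\begin{align*}
N(Q)&\le nd^{|R|-1}\Big(1+\sum_{i=1}^{\ell}N(Q_i)\Big)\\
&\le nd^{|R|-1}\,(1+q-|R|)\,d^{q-|R|}(n/d)^{h(Q)-1}\;\le\; q\,d^q(n/d)^{h(Q)}.\qedhere
\end{align*}
\end{proof}

\subsection{From dags to undirected patterns}
\begin{lemma}\label{lem:reduce}
Suppose that $\hom(P,G)$ can be computed in time $T$ for every dag $P$ on at most $k$ nodes. Then, for every $H$ on at most $k$ nodes, $\hom(H,G)$ and $\sub(H,G)$ can be computed in time $2^{O(k\log k)}\,T$, and $\ind(H,G)$ in time $2^{O(k^2)}\,T$.
\end{lemma}

\begin{proof}
Let the nodes of $H$ be $1,\dots,q$, where $q\le k$.

\emph{Homomorphisms.} A homomorphism from $H$ to $G$ preserves the arcs of exactly one orientation of $H$, and that orientation is acyclic because $G$ is. So $\hom(H,G)=\sum_P\hom(P,G)$, summed over the acyclic orientations $P$ of $H$. We list these by trying the $q!$ orderings of the nodes and discarding repeated orientations.

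\emph{Copies.} With brackets denoting indicators, every map $\phi$ on $\{1,\dots,q\}$ satisfies
\[
[\phi\text{ is injective}]=\prod_{j=2}^{q}\Big(1-\sum_{i<j}[\phi(i)=\phi(j)]\Big).
\]
Indeed, all factors are $1$ if $\phi$ is injective, and otherwise the first $j$ that repeats a value gives a factor $0$. Expand the product and sum over all homomorphisms $\phi$ from $H$ to $G$. This writes $\inj(H,G)$ as a signed sum of $q!$ terms, each counting the homomorphisms that satisfy a given set of equalities. Such a term is $0$ if the equalities identify two adjacent nodes. Otherwise it is $\hom(H',G)$, where $H'$ is obtained from $H$ by making the identifications and merging parallel edges. Finally $\sub(H,G)=\inj(H,G)/\aut(H)$, and $\aut(H)$ is found by trying all permutations.

\emph{Induced copies.} The injective homomorphisms that send no non-edge of $H$ to an edge of $G$ number $\aut(H)\ind(H,G)$. By inclusion-exclusion, this equals $\sum_F(-1)^{|F|}\inj(H+F,G)$, where $F$ ranges over the at most $2^{\binom k2}$ sets of non-edges of $H$.
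\end{proof}

\section{Bounding the greedy depth}\label{sec:depth}
\begin{definition}
A node of a dag $Q$ is \emph{heavy} in $Q$ if it belongs to a reach set of $Q$ of size at least $3$. We denote by $\mu(Q)$ the number of heavy nodes of $Q$.
\end{definition}

Reach sets can only shrink when nodes are deleted. Thus a node that is heavy in a subgraph of $Q$ is heavy in $Q$.

\begin{lemma}\label{lem:four}
Let $R$ be a largest reach set of a connected dag $Q$, and let $Q'$ be a component of $Q-R$ with at least two nodes. Then $\mu(Q')\le\mu(Q)-4$.
\end{lemma}

\begin{proof}
It suffices to find four heavy nodes of $Q$ that are not heavy nodes of $Q'$. As $Q$ is connected and no arc leaves $R$, some arc goes from a node $x$ of $Q'$ into $R$. Let $y$ be a source of $Q'$ that reaches $x$ in $Q'$, possibly $x$ itself. Since $Q'$ is connected and has at least two nodes, $y$ has an out-neighbor in $Q'$. In $Q$, it also reaches a node of $R$. Hence
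\[
3\;\le\;|R_{Q'}(y)|+1\;\le\;|R_Q(y)|\;\le\;|R|,
\]
so $y$ and all nodes of $R$ are heavy in $Q$. If $|R|\ge4$, the nodes of $R$ suffice. If $|R|=3$, then $|R_{Q'}(y)|=2$. Being a source of $Q'$, the node $y$ lies in no other reach set of $Q'$. So it is not heavy in $Q'$, and it is the fourth node.
\end{proof}

\begin{theorem}\label{thm:depth}
Every connected dag $Q$ satisfies $h(Q)\le\lfloor\mu(Q)/4\rfloor+2$.
\end{theorem}

\begin{proof}
We use induction on the number of nodes. It is enough to show that each component $Q_i$ in Algorithm~\ref{alg} has $h(Q_i)\le\lfloor\mu(Q)/4\rfloor+1$. If $Q_i$ is a single node, then $h(Q_i)=1$. Otherwise, the inductive hypothesis and Lemma~\ref{lem:four} give $h(Q_i)\le\lfloor(\mu(Q)-4)/4\rfloor+2=\lfloor\mu(Q)/4\rfloor+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P$ be a dag on at most $k$ nodes. Then $\hom(P,G)$ is the product of $\hom(Q,G)$ over the components $Q$ of $P$. Each component has $\mu(Q)\le k$, and so $h(Q)\le t$ by Theorem~\ref{thm:depth}. By Theorem~\ref{thm:time} and the monotonicity noted in Section~\ref{sub:prelim}, we can compute $\hom(P,G)$ in time $\poly(k)\cdot d^{k-t}n^t$. Lemma~\ref{lem:reduce} completes the proof.
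\end{proof}

\section{Conclusions}
The bound of~\cite{Bressan} for arbitrary patterns is achieved by always branching on a largest reach set, and its proof needs no decomposition, dynamic program or treewidth estimate. Those tools remain useful for individual patterns. On the alternating $6$-cycle with $d$ bounded, for instance, the greedy depth is $3$, whereas Bressan's dynamic program runs in nearly quadratic time. It would be interesting to know whether the exponent $k/5+O(1)$ of~\cite{KKP} can be reached by a rule and an analysis as short as the ones given here.

\end{document}
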